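\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\fr}{\mathfrak}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ovir}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\title[The level structure via boundary divisors]{The Level Structure in Quantum $K$-theory via Boundary Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruan and Zhang showed that a determinantal modification carries the cone of permutation-equivariant quantum $K$-theory into the cone of level $l$. We give a short proof which uses neither Kawasaki's formula nor quantum Riemann--Roch theorems. In genus zero the level structure is a product of boundary divisors and line bundles attached to the markings, and twisting by a boundary divisor amounts to changing the input of the $J$-function. The proof also gives the converse and is torus-equivariant, so the toric mirror theorem of level $l$ follows at once from that of level $0$. At odd level a sign is needed in the Adams operations, and we show by an example that it cannot be omitted.
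\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The quantum $K$-invariants of Givental and Lee \cite{G0,Lee} are Euler characteristics of sheaves on moduli spaces of stable maps to a variety $X$. Given a vector bundle $\ca R$ on $X$ and an integer $l$, Ruan and Zhang \cite{RZ} twist these sheaves by the \emph{level structure}
\[
\ca D^{R,l}=(\det R\pi_*\ev^*\ca R)^{-l},
\]
where $\pi$ is the universal curve and $\ev$ is the universal map. Their main theorem \cite[Theorem 1.1]{RZ} computes the effect of this twist on the genus-zero permutation-equivariant theory. It leads to a toric mirror theorem \cite[Theorem 1.2]{RZ}, whose $I$-functions specialize to mock theta functions.

Their proof goes through an adelic characterization of the twisted theory, in the style of Givental and Tonita \cite{GT}. This requires the virtual Kawasaki formula, the fake and stem theories, and the quantum Riemann--Roch theorems of \cite{CG,Ts}. The theorem is then checked at each root of unity, and the toric case needs a further localization argument. Two other approaches have appeared since. Givental and Yan \cite[\S7]{GY} treat level structures by the quantum Adams--Riemann--Roch theorem and the difference-operator symmetries of the cone \cite{G10,G11}, which again rest on Kawasaki's formula. Zhang and Zhou \cite{ZZ} obtain the mirror theorem for GIT quotients by localization on a master space of quasimaps with entangled tails.

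We work directly on the space of stable maps. The proof consists of two computations on a smooth stack of rational curves. The first expresses $\ca D^{R,l}$ through boundary divisors (Proposition \ref{det}). The second filters the structure sheaf by monomial ideals along one such divisor (Lemma \ref{filt}). The only property of virtual structure sheaves that we use is their splitting at nodes.

Several ideas are borrowed. The method of the first computation is that of de Jong and Starr \cite{dJS}, and divisor relations of this kind were applied to quantum $K$-theory by Lee and Pandharipande \cite{LP}. Decomposing along the strata of a normal crossing divisor goes back to the $K$-theoretic WDVV equation \cite{G0,Lee}. Treating the branches of a curve as new inputs is familiar from localization \cite{G2}, and doing so one degree at a time from wall-crossing \cite{ZZ}. The step which appears to be new is Theorem \ref{rescale}: multiplying the Novikov coefficients by \emph{arbitrary} powers of $q$ corresponds to twisting by an explicit line bundle. This freedom lets us change one power of $q$ at a time.

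\subsection{Determinantal modification and mirror theorem}
Let $X$ be a smooth complex variety which is projective, or more generally projective over an affine variety. Let a torus $T$, possibly trivial, act on $X$. All sheaves and $K$-groups are $T$-equivariant. Let $\Eff$ be the semigroup of effective curve classes, including $0$.

Let the line bundles $P_j$ be the $K$-theoretic Chern roots of $\ca R$, so that $[\ca R]=\sum_j[P_j]$, and put $\beta_j=\int_\beta c_1(P_j)$. As in \cite{RZ}, the roots are classes on $X$ itself; otherwise the integers $\beta_j$ are not defined. In the theory of level $l$, the Adams operations act on the Novikov variables by
\begin{equation}\label{adams}
\Psi^r(Q^\beta)=\epsilon(\beta)^{r-1}Q^{r\beta},\qquad \epsilon(\beta)=(-1)^{l\int_\beta c_1(\ca R)}.
\end{equation}
Write $\ca L^{R,l}_{S_\infty}$ for the range of the permutation-equivariant $J$-function of level $l$, recalled in Section \ref{sec:J}, and $\ca L_{S_\infty}$ for its range at level $0$.

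\begin{theorem}\label{main}
A series $I=\sum_{\beta\in\Eff}I_\beta Q^\beta$ lies on $\ca L_{S_\infty}$ if and only if
\[
I^{R,l}=\sum_{\beta\in\Eff}I_\beta Q^\beta\prod_j\big(P_j^{-\beta_j}q^{\beta_j(\beta_j+1)/2}\big)^l
\]
lies on $\ca L^{R,l}_{S_\infty}$.
\end{theorem}

Theorem 1.1 of \cite{RZ} is the ``only if'' part, for $X$ projective and $T$ trivial. Applying the equivariant statement to Givental's toric $I$-function gives their Theorem 1.2.

\begin{theorem}\label{toric}
Let $X=\bb C^N\sslash G$ be a smooth quasi-projective toric variety, and let $\ca R$ be associated with a representation $R$ of the torus $G$. Then $(1-q)I_X^{R,l}$ lies on the torus-equivariant cone $\ca L^{R,l}_{S_\infty}$, where $I_X^{R,l}$ is the $I$-function \eqref{ifun}.
\end{theorem}

\begin{remark}\label{signrem}
The rule written in \cite[\S3.3]{RZ} is $\Psi^r(Q^\beta)=Q^{r\beta}$. It agrees with \eqref{adams} when $l\,c_1(\ca R)$ is even on curves, in particular at every even level. In general the sign is a necessary correction: without it both theorems fail for $X=\bb P^1$, $\ca R=\ca O(1)$, $l=1$ (Section \ref{sec:ex}). It arises because exchanging two summands of odd rank acts by $-1$ on a determinant.
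\end{remark}

The adelic characterization, which is the technical tool of \cite{RZ} and is stated there for any $\ca R$, is neither used nor reproved here.

\subsection{Plan of the paper}
Section \ref{sec:level} expresses the level structure through boundary divisors. Section \ref{sec:J} recalls the $J$-function and the standard facts that we need. Theorem \ref{main} is proved in Section \ref{sec:cone}. Section \ref{sec:toric} contains the proof of Theorem \ref{toric} and the example.

\section{Level structure in genus zero}\label{sec:level}

\subsection{Determinant line bundles}
We use the following properties of the determinant of a perfect complex \cite{KM}. It is multiplicative in exact triangles and commutes with base change. For a line bundle $N$ we have $\det(F\otimes N)\cong\det F\otimes N^{\operatorname{rk}F}$. Finally, a vector bundle of rank $r$ on a smooth divisor $D$ in a smooth stack, regarded as a sheaf on that stack, has determinant $\ca O(rD)$.

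\subsection{Weighted curves}\label{sec:curves}
The input of a $J$-function contains Novikov variables. We record their exponents as weights at the markings.

\begin{definition}
A \emph{weighted curve} is a prestable curve of genus $0$ with
\begin{itemize}
\item a distinguished marking $x_0$, called the \emph{root};
\item an unordered set of further markings $x_1,\dots,x_n$, with \emph{weights} $\gamma_i\in\Eff$;
\item a class in $\Eff$ on each irreducible component, such that every component of class $0$ has at least three special points.
\end{itemize}
Let $\beta$ be the sum of the classes of the components. The \emph{total weight} is $\gamma_0=\beta+\sum_{i\ge1}\gamma_i$. Let $n_\gamma$ be the number of $i\geq1$ with $\gamma_i=\gamma$.
\end{definition}

Let $\fr M$ be the stack of weighted curves. After ordering the markings it is \'etale over the stack of prestable curves \cite[\S2]{Co}. Thus it is smooth, and the smoothing parameters of the nodes form part of a coordinate system on a smooth chart. Let
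\[
\ca M=\coprod_{\beta,\,(n_\gamma)}\Big[\Mbar_{0,n+1}(X,\beta)\Big/\prod_\gamma S_{n_\gamma}\Big]
\]
be the corresponding stack of stable maps. It maps to $\fr M$, and we omit pullbacks along this map from the notation. Let $\fr M_\gamma$ and $\ca M_\gamma$ be the parts of total weight $\gamma$, and let $L_i$ be the cotangent line at $x_i$.

A node cuts a weighted curve in two. The part without the root is the \emph{branch} of the node, and is a weighted curve rooted at the node. The \emph{weight} of a node is the total weight of its branch. Curves with a node of weight $\gamma$ form a normal crossing divisor $D_\gamma\subset\fr M$. Its local equation is the product of the smoothing parameters of those nodes.

\begin{definition}
For any function $a:\Eff\to\bb Z$ with $a(0)=0$, put
\[
\Theta_a=\ca O\Big(\sum_\gamma a(\gamma)D_\gamma\Big)\otimes\bigotimes_{i\ge0}L_i^{-a(\gamma_i)}.
\]
Here and below, permutations act on tensor products of line bundles without signs.
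\end{definition}

Fix $\gamma$. An \emph{antichain} is a set of nodes of weight $\gamma$, none of which lies on the branch of another. Cutting at an antichain of $k$ nodes produces $k$ branches and a \emph{trunk}, which contains the root. We give the $k$ new markings of the trunk the weight $\gamma$. Then the trunk has the total weight of the original curve, and all uncut nodes keep their weights. The stack of weighted curves with a chosen antichain of $k$ nodes is therefore
\[
\fr Z_k=\big[(\fr M^{(k)}\times\fr M_\gamma^k)/S_k\big],
\]
where $\fr M^{(k)}$ parametrizes weighted curves with an ordered choice of $k$ non-root markings of weight $\gamma$. The gluing map $\nu_k:\fr Z_k\to\fr M$ is finite and unramified.

\begin{lemma}\label{split}
We have $\nu_k^*\Theta_a\cong\Theta_a\boxtimes\Theta_a^{\boxtimes k}$.
\end{lemma}

\begin{proof}
The uncut nodes and the original markings contribute equally to the two sides. A cut node with cotangent lines $L',L''$ contributes to the left side the $a(\gamma)$-th power of its normal line $(L'\otimes L'')^{-1}$. On the right side, the new marking of the trunk contributes $(L')^{-a(\gamma)}$, and the root of the branch contributes $(L'')^{-a(\gamma)}$. The identification is equivariant because the local equations of the divisors are symmetric in the smoothing parameters.
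\end{proof}

\subsection{The level structure as a boundary class}
Put $\tau(d)=d(d+1)/2$. The factor in Theorem \ref{main} is $B_\beta\,q^{a(\beta)}$, where
\begin{equation}\label{aB}
a(\beta)=l\sum_j\tau(\beta_j),\qquad B_\beta=\bigotimes_jP_j^{-l\beta_j}.
\end{equation}
Let $\sgn$ be the line bundle on $\ca M$ given by the product of the sign characters of the groups $S_{n_\gamma}$ with $\epsilon(\gamma)=-1$.

\begin{proposition}\label{det}
With $a$ and $B$ as in \eqref{aB}, there is an isomorphism on $\ca M$
\[
\sgn\otimes\ca D^{R,l}\otimes\ev_0^*(\det\ca R)^l\otimes\bigotimes_{i\ge1}\ev_i^*B_{\gamma_i}\;\cong\;\Theta_a\otimes\ev_0^*B_{\gamma_0}.
\]
\end{proposition}

\begin{proof}
Every factor is multiplicative in $l[\ca R]$, so we may assume that $l=1$ and that $\ca R=P$ is a line bundle. Put $d(\gamma)=\int_\gamma c_1(P)$ and $d_i=d(\gamma_i)$. Then $a(\gamma)=\tau(d(\gamma))$.

Let $\fr P$ be the stack of weighted curves with a line bundle of degree $d_0$ whose degree on every branch of weight $\gamma$ is $d(\gamma)$. It is open in the relative Picard stack, hence smooth over $\fr M$. We claim that its universal line bundle $\ca P$ satisfies
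\begin{equation}\label{univ}
\det R\pi_*\ca P\cong(x_0^*\ca P)^{d_0+1}\otimes L_0^{\tau(d_0)}\otimes\ca O\Big(-\sum_\gamma a(\gamma)D_\gamma\Big).
\end{equation}
As $\fr P$ is smooth, we may discard the locus of curves with two or more nodes, which has codimension $2$. The $D_\gamma$ are then smooth and disjoint. The branches over $D_\gamma$ form a Cartier divisor $Y_\gamma$ in the universal curve, of degree $-1$ on the branch and $1$ on the trunk. Hence
\[
\ca N=\ca O\Big(d_0x_0-\sum_\gamma d(\gamma)Y_\gamma\Big)
\]
has the same degree as $\ca P$ on every component of every fiber. In genus $0$ this means that the two differ by a pullback from the base. Restricting to $x_0$ identifies it:
\[
\ca P\cong\ca N\otimes\pi^*\big(x_0^*\ca P\otimes L_0^{d_0}\big).
\]
We compute $\det R\pi_*\ca N$ by starting from $R\pi_*\ca O=\ca O$ and changing one coefficient at a time. Passing from $(e-1)x_0$ to $ex_0$ multiplies the determinant by $L_0^{-e}$. Passing from $-(e-1)Y_\gamma$ to $-eY_\gamma$ removes a line bundle on $Y_\gamma$ of fiber degree $e-1$, whose direct image on $D_\gamma$ has virtual rank $e$. This multiplies the determinant by $\ca O(-eD_\gamma)$. Since $\tau(e)-\tau(e-1)=e$ for all $e\in\bb Z$, we get
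\[
\det R\pi_*\ca N\cong L_0^{-\tau(d_0)}\otimes\ca O\Big(-\sum_\gamma a(\gamma)D_\gamma\Big).
\]
As $R\pi_*\ca N$ has rank $d_0+1$, this proves \eqref{univ}.

Now pull \eqref{univ} back along the map $[\ca M/T]\to\fr P$ defined by
\[
\ca P=\ev^*P\otimes\ca O\Big(\sum_{i\ge1}d_ix_i\Big),\qquad x_0^*\ca P=\ev_0^*P.
\]
The complexes $R\pi_*\ca P$ and $R\pi_*\ev^*P$ differ by $\bigoplus_{d_i>0}V_i-\bigoplus_{d_i<0}V_i$, where $V_i$ is a bundle of polar parts or of jets at $x_i$, $i\geq1$. Its graded pieces are $\ev_i^*P\otimes L_i^{-e}$, with $0<e\le d_i$ or $d_i<e\le0$ respectively. Exchanging two markings of equal weight exchanges two summands of rank $|d_i|$, which introduces the sign $(-1)^{d_i}$ in the determinant. Therefore
\[
\det R\pi_*\ca P\cong\det R\pi_*\ev^*P\otimes\sgn\otimes\bigotimes_{i\ge1}\big(\ev_i^*P^{d_i}\otimes L_i^{-\tau(d_i)}\big).
\]
Comparing this with \eqref{univ} gives the proposition.
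\end{proof}

\section{Permutation-equivariant quantum $K$-theory with level structure}\label{sec:J}

\subsection{The $J$-function}
We follow \cite{G1} and \cite[\S3]{GY}. Let $\Lambda$ be a $\lambda$-algebra over $\operatorname{Repr}(T)\otimes\bb Q$, where $\Psi^r$ raises characters of $T$ to the $r$-th power. For convergence, assume that $\Lambda$ is complete for a filtration by ideals $\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$ with $\Lambda_i\Lambda_j\subset\Lambda_{i+j}$ and $\Psi^r\Lambda_j\subset\Lambda_{rj}$. The case $\Lambda_1=0$ is allowed. We extend the coefficients of all $K$-groups to $\Lambda$ and complete, and we adjoin the Novikov variables separately. An \emph{input} is a series
\[
\bt=\sum_{\gamma\in\Eff}t_\gamma(q)\,Q^\gamma,
\]
where $t_\gamma$ lies in the completion of $K(X)[q^{\pm1}]$ and $t_0\equiv0$ modulo $\Lambda_1$.

Insertions are defined by the $S_n$-equivariant external powers $w^{\boxtimes n}$ of $K$-theory classes. For a scalar $\lambda$, the power $\lambda^{\boxtimes n}$ is the virtual character whose value at a permutation with cycle lengths $r_1,r_2,\dots$ is $\prod_i\Psi^{r_i}(\lambda)$. External powers are multiplicative and compatible with iteration. They commute with pullback and, by the K\"unneth formula, with proper pushforward. They satisfy the binomial formula
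\begin{equation}\label{binom}
(v+w)^{\boxtimes n}=\sum_k\operatorname{Ind}_{S_{n-k}\times S_k}^{S_n}\big(v^{\boxtimes(n-k)}\boxtimes w^{\boxtimes k}\big).
\end{equation}
We write $\bt(L)^{\boxtimes n}$ for the pullback of $\bt^{\boxtimes n}$ by the evaluation maps, with $L_i$ substituted for $q$ in the $i$-th factor.

\begin{definition}[\cite{RZ}]
The cone $\ca L^{R,l}_{S_\infty}$ is the set of values, over all inputs, of
\[
\ca J^{R,l}(\bt)=1-q+\bt+(\det\ca R)^l\sum_{n,\beta}Q^\beta\,\ev_{0*}\bigg(\frac{\Ovir\otimes\ca D^{R,l}\otimes\bt(L)^{\boxtimes n}}{1-qL_0}\bigg).
\]
The pushforward is along the proper map $\ev_0:[\Mbar_{0,n+1}(X,\beta)/S_n]\to X$.
\end{definition}

In \cite{RZ} the sum is written with bases dual for the pairing $\chi(u\otimes v\otimes(\det\ca R)^{-l})$, which accounts for the factor $(\det\ca R)^l$. We identify rational functions of $q$ with their expansions at $q=0$.

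Expand $\bt^{\boxtimes n}$ by \eqref{binom}. By \eqref{adams}, $(Q^\gamma)^{\boxtimes m}$ is $Q^{m\gamma}$ times the trivial or the sign character, according as $\epsilon(\gamma)$ is $1$ or $-1$. So in terms of the class
\[
W(\bt)=Q^{\gamma_0}\,\Ovir\otimes\bigotimes_\gamma t_\gamma(L)^{\boxtimes n_\gamma}
\]
on $\ca M$, we have
\begin{equation}\label{Jl}
\ca J^{R,l}(\bt)=1-q+\bt+\ev_{0*}\bigg(\frac{W(\bt)\otimes\sgn\otimes\ca D^{R,l}\otimes\ev_0^*(\det\ca R)^l}{1-qL_0}\bigg).
\end{equation}
From now on $Q$ only records the total weight. There are finitely many effective classes of bounded degree with respect to a fixed ample line bundle. Hence, modulo any $\Lambda_j$, finitely many components of $\ca M$ contribute to each power of $Q$.

\subsection{Cutting edges}
Fix $\gamma$, and let $\ca M^{(k)}=\ca M\times_{\fr M}\fr M^{(k)}$. The base change of $\fr Z_k$ to $\ca M$ is
\[
\ca Z_k=\big[(\ca M^{(k)}\times_{X^k}\ca M_\gamma^k)/S_k\big].
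\]
The cutting edges axiom \cite[\S3]{Lee} states that on $\ca Z_k$
\begin{equation}\label{cut}
\nu_k^!\,\Ovir=\Delta^!\big(\Ovir\boxtimes(\Ovir)^{\boxtimes k}\big).
\end{equation}
Here $\Delta$ is the diagonal of $X^k$, and the refined pullbacks are alternating sums of Tor sheaves. The axiom holds on the quotient stacks for the usual reason. The class $\Ovir$ is the virtual pullback of $\ca O_{\fr M}$, and virtual pullbacks commute and are functorial \cite[\S2]{Qu}. The required compatibility of obstruction theories \cite{Be} comes from the normalization sequence, which involves no ordering of nodes or markings.

\section{The cone of level $l$}\label{sec:cone}

\subsection{A filtration along the boundary}
Fix $\gamma\neq0$. Let $D_\gamma^{\mathrm{tr}}\subset\fr Z_k$ be the pullback of $D_\gamma$ from the trunk.

\begin{lemma}\label{filt}
On each component of $\fr M$, the structure sheaf has a finite filtration with associated graded sheaf $\bigoplus_{k\ge0}\nu_{k*}\ca O_{\fr Z_k}(-D_\gamma^{\mathrm{tr}})$.
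\end{lemma}

\begin{proof}
Call $n-1+2\deg\beta$ the \emph{size} of a weighted curve. It is positive by stability, and additive under cutting at nodes. The size of an antichain is the sum of the sizes of its branches. Let $\ca I_s$ be the ideal of the reduced locus of curves which have an antichain of size greater than $s$. Then $0=\ca I_{-1}\subset\ca I_0\subset\cdots$, and $\ca I_s=\ca O$ for large $s$. We claim that restriction of functions identifies $\ca I_s/\ca I_{s-1}$ with the part of the direct sum where the chosen antichain has size $s$.

The claim is local in the smooth topology. So we may check it on the affine space whose coordinates $z_e$ are the smoothing parameters of the nodes of weight $\gamma$ on a given curve. There $\coprod_k\fr Z_k$ is the disjoint union, over antichains $A$, of the subspaces $H_A=\{z_e=0\text{ for }e\in A\}$, and the $\ca I_s$ are monomial ideals.

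For a monomial $f$, let $Z(f)$ be the set of $e$ such that $z_e$ does not divide $f$. Then $f|_{H_A}\ne0$ exactly when $A\subset Z(f)$. Let $A(f)$ consist of the nodes in $Z(f)$ which do not lie on the branch of another node in $Z(f)$. Since size is positive and additive, $A(f)$ is the unique antichain of largest size in $Z(f)$. Hence the monomials for which $A(f)$ has size $s$ form a basis of $\ca I_s/\ca I_{s-1}$, and each of them vanishes on every $H_A$ of size $s$ except $H_{A(f)}$.

Finally, $A(f)=A$ means that $f$ involves no $z_e$ with $e\in A$, and is divisible by every $z_e$ with $e$ a node of the trunk of $A$. These monomials form a basis of $\ca O_{H_A}(-D_\gamma^{\mathrm{tr}})$.
\end{proof}

\subsection{Twisting by boundary divisors}
For $a:\Eff\to\bb Z$ with $a(0)=0$, define
\[
W_a(\bt)=W(\bt)\otimes\Theta_a,\qquad \ca J_a(\bt)=1-q+\bt+\ev_{0*}\bigg(\frac{W_a(\bt)}{1-qL_0}\bigg).
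\]
Let $\ca L_a$ be the range of $\ca J_a$, so that $\ca L_0=\ca L_{S_\infty}$. Let $q^a$ be the operator which multiplies the coefficient of each $Q^\gamma$ by $q^{a(\gamma)}$.

\begin{theorem}\label{rescale}
For every such $a$ we have $\ca L_a=q^a\ca L_0$.
\end{theorem}

We first lower a single value of $a$ by one. Let $\delta_\gamma$ be the characteristic function of $\gamma$.

\begin{proposition}\label{step}
Let $\gamma\ne0$. For an input $\bt$, define $u\in K(X)$ and an input $\bt'$ by
\[
uQ^\gamma=\ev_{0*}\big(W_a(\bt)|_{\ca M_\gamma}\big),\qquad \bt'=q^{-\delta_\gamma}(\bt+uQ^\gamma).
\]
Then $\ca J_{a-\delta_\gamma}(\bt')=q^{-\delta_\gamma}\ca J_a(\bt)$. The map $\bt\mapsto\bt'$ is a bijection of the set of inputs, and it changes only $t_\gamma$.
\end{proposition}

\begin{proof}
We first show that for every $m\ge0$,
\begin{equation}\label{key}
\ev_{0*}\big(L_0^m\,W_a(\bt)\big)=\ev_{0*}\big(L_0^m\,W_a(\bt+uQ^\gamma)\otimes\ca O(-D_\gamma)\big).
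\end{equation}
Take the derived tensor product of $\Ovir$ with the filtration of Lemma \ref{filt} over the smooth stack $\fr M$. This gives
\[
\Ovir=\sum_k\nu_{k*}\big(\ca O(-D_\gamma^{\mathrm{tr}})\otimes\nu_k^!\Ovir\big),
\]
which we substitute in the left side of \eqref{key}. By \eqref{cut} and Lemma \ref{split}, the $k$-th term is the pushforward from $\ca Z_k$ of
\[
\Delta^!\Big(\big(L_0^m\,W_a^{(k)}(\bt)\otimes\ca O(-D_\gamma)\big)\boxtimes\big(Q^{-\gamma}W_a(\bt)|_{\ca M_\gamma}\big)^{\boxtimes k}\Big).
\]
Here $W_a^{(k)}(\bt)$ is defined on $\ca M^{(k)}$ like $W_a(\bt)$, with the insertions $t_\gamma$ omitted at the $k$ chosen markings. Push forward first along $\ca Z_k\to[\ca M^{(k)}/S_k]$. By base change and the K\"unneth formula, this replaces the branches by the insertion $u^{\boxtimes k}$ at the chosen markings. Then push forward along $[\ca M^{(k)}/S_k]\to\ca M$, which is induction from $S_{n_\gamma-k}\times S_k$ to $S_{n_\gamma}$. By \eqref{binom}, the sum over $k$ inserts $(t_\gamma+u)^{\boxtimes n_\gamma}$ at the markings of weight $\gamma$. This proves \eqref{key}.

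By definition,
\[
\Theta_{a-\delta_\gamma}=\Theta_a\otimes\ca O(-D_\gamma)\otimes\bigotimes_{i\ge0,\ \gamma_i=\gamma}L_i.
\]
For $i\ge1$, the factor $L_i$ cancels the factor $q^{-1}$ in $t'_\gamma$. So $W_{a-\delta_\gamma}(\bt')$ equals $W_a(\bt+uQ^\gamma)\otimes\ca O(-D_\gamma)$, except for an additional factor $L_0$ on $\ca M_\gamma$. By \eqref{key}, the series $\ca J_{a-\delta_\gamma}(\bt')$ and $\ca J_a(\bt)$ agree apart from their $Q^\gamma$-terms. The $Q^\gamma$-term of the former is
\[
q^{-1}(t_\gamma+u)Q^\gamma+\ev_{0*}\frac{L_0\,W_a(\bt)|_{\ca M_\gamma}}{1-qL_0}
=q^{-1}\bigg(t_\gamma Q^\gamma+\ev_{0*}\frac{W_a(\bt)|_{\ca M_\gamma}}{1-qL_0}\bigg),
\]
because $1+qL_0/(1-qL_0)=1/(1-qL_0)$. This is the asserted formula.

For bijectivity, fix all coefficients of $\bt$ other than $t_\gamma$. Suppose that a curve in $\ca M_\gamma$ has a non-root marking of weight $\gamma$. Then $\beta=0$ and the other non-root markings have weight $0$. By stability there is at least one of them, and it carries $t_0\equiv0$ modulo $\Lambda_1$. Thus $u=u_0+E(t_\gamma)$, where $u_0$ is independent of $t_\gamma$ and $E$ is a linear operator which raises the filtration. The operator $1+E$ is inverted by the geometric series.
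\end{proof}

\begin{proof}[Proof of Theorem \ref{rescale}]
It suffices to show that $q^{b-a}\ca L_a\subset\ca L_b$ for all $a,b$. Enumerate the nonzero effective classes, and let $a_N$ agree with $b$ on the first $N$ of them and with $a$ elsewhere. Start from an input $\bt^0$. Using Proposition \ref{step} or its inverse finitely many times at each class, we find inputs $\bt^N$ with
\[
\ca J_{a_N}(\bt^N)=q^{a_N-a}\ca J_a(\bt^0),
\]
such that $\bt^N$ and $\bt^{N-1}$ differ only at the $N$-th class. They stabilize coefficientwise to an input $\bt^\infty$. Each coefficient of $\ca J_a(\bt)$ involves only finitely many $a(\gamma)$ and $t_\gamma$. Hence $\ca J_b(\bt^\infty)=q^{b-a}\ca J_a(\bt^0)$.
\end{proof}

\subsection{Determinantal modification}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a$ and $B$ from \eqref{aB}. Let $B$ act on series by multiplying the coefficient of $Q^\gamma$ by $B_\gamma$. This operator is invertible, permutes the inputs and fixes $1-q$. Moreover
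\[
W(B\bt)=W(\bt)\otimes\bigotimes_{i\ge1}\ev_i^*B_{\gamma_i}.
\]
By \eqref{Jl}, Proposition \ref{det} and the projection formula,
\[
\ca J^{R,l}(B\bt)=1-q+B\bt+\ev_{0*}\bigg(\frac{W_a(\bt)\otimes\ev_0^*B_{\gamma_0}}{1-qL_0}\bigg)=B\,\ca J_a(\bt).
\]
Theorem \ref{rescale} now gives $\ca L^{R,l}_{S_\infty}=B\ca L_a=Bq^a\ca L_{S_\infty}$. Since $I^{R,l}=Bq^aI$, the theorem follows.
\end{proof}

\begin{remark}
The proof applies to any integral combination $[\ca R]=\sum_jm_j[P_j]$ of line bundles, with the $j$-th factor raised to the power $m_jl$. For $X$ projective and $T$ trivial, it is also enough that this equality hold modulo torsion. Indeed, the two level structures then differ by the determinant of a torsion class. Stabilizers act trivially on this determinant, since representation rings are torsion-free. It therefore comes from a torsion line bundle on the projective coarse moduli space, and such a bundle has class $1$ in rational $K$-theory.
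\end{remark}

\section{Toric mirror theorem and an example}\label{sec:toric}

\subsection{The toric $I$-function}
As in \cite[\S5]{RZ}, let $X=\bb C^N\sslash G$ be a smooth toric variety in its standard GIT presentation, with the action of $T=(\bb C^*)^N$. It is projective over its affine quotient. Let $U_1,\dots,U_N$ be the ideal sheaves of the toric divisors, and put $d_\rho(\beta)=-\int_\beta c_1(U_\rho)$. A representation of $G$ is a sum of characters, so $\ca R$ is a sum of equivariant line bundles $P_j$. The $I$-function of level $l$ is
\begin{equation}\label{ifun}
I_X^{R,l}=\sum_{\beta\in\Eff}Q^\beta\prod_j\big(P_j^{-\beta_j}q^{\beta_j(\beta_j+1)/2}\big)^l\prod_{\rho=1}^N\frac{\prod_{m\le0}(1-U_\rho q^m)}{\prod_{m\le d_\rho(\beta)}(1-U_\rho q^m)}.
\end{equation}
Like Ruan and Zhang, we start from Givental's mirror theorem without level structure. It states that $(1-q)I_X^{R,0}$ lies on the $T$-equivariant cone $\ca L_{S_\infty}$. See \cite{G5} for projective $X$ and toric vector bundles, and the untwisted case of \cite[Theorem 1.5]{ZZ} in general.

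\begin{proof}[Proof of Theorem \ref{toric}]
Apply Theorem \ref{main} to $I=(1-q)I_X^{R,0}$.
\end{proof}

For projective $X$, the non-equivariant statement follows by forgetting the action.

\subsection{The sign at odd level}\label{sec:ex}
We test \eqref{adams} by a computation independent of the preceding sections. Take $X=\bb P^1$ with $T$ trivial, $\ca R=\ca O(1)$ and $l=1$. With $U=\ca O(-1)$, the series in question is
\[
F=(1-q)\sum_{d\ge0}\frac{Q^dU^dq^{d(d+1)/2}}{\prod_{m=1}^d(1-Uq^m)^2}.
\]
Suppose that $F=\ca J^{R,l}(\bt)$, with $\Psi^2(Q)=\pm Q^2$. The correlators are regular at $q=0$ and vanish at $q=\infty$, so $1-q+\bt$ is the Laurent polynomial part of $F$. This gives $t_0=0$, $t_1=-\ca O(1)$ and $t_2=0$.

Restrict the coefficient of $Q^2$ to a point of $X$. From $F$ we get $q^3g$, where
\[
g=\frac1{(1-q)(1-q^2)^2}.
\]
From $\ca J^{R,l}(\bt)$ we get three Euler characteristics on fibers of $\ev_0$.
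\begin{enumerate}
\item \emph{Degree $2$, $n=0$.} The stable maps are the double covers $y^2=y_0^2+b_1z+b_2z^2$, marked at $(z,y)=(0,y_0)$. The fiber is $\bb P(1,2,2)$, with coordinates $y_0,b_1,b_2$. The line $L_0$ is spanned by $dz/y$, and $\ca D^{R,l}$ by $(1\wedge z\wedge y)^{-1}$, so both are $\ca O(1)$. The contribution is $(g-1)/q$.
\item \emph{Degree $1$, $n=1$.} The fiber is $\bb P^1$, with $L_0=\ca O(1)$ and $\ca D^{R,l}$ trivial. The contribution is $-\sum_{m\geq0}(m+2)q^m=-(2-q)/(1-q)^2$.
\item \emph{Degree $0$, $n=2$.} The fiber is $BS_2$, with $\ca D^{R,l}$ trivial. Both $L_0$ and $t_1^{\boxtimes2}$ are the sign character. The contribution is $1/(1-q^2)$ if $\Psi^2(Q)=-Q^2$, and $q/(1-q^2)$ if $\Psi^2(Q)=Q^2$.
\end{enumerate}
Now
\[
q^3g=\frac{g-1}{q}-\frac{2-q}{(1-q)^2}+\frac1{1-q^2}.
\]
So the two sides agree under \eqref{adams}, and $F$ does not lie on the cone defined with $\Psi^2(Q)=Q^2$. This proves the assertion in Remark \ref{signrem}.

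\end{document}
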